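\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
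\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Pq}{\mathrm{P}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[An equivariant Cayley correspondence]{An equivariant Cayley correspondence\\ for maximal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple linear Lie group of Hermitian type. The Cayley correspondence describes the maximal representations of a closed surface group in $G$, once a complex structure on the surface has been chosen. For every torsion-free subgroup $\Gamma$ of finite index in the mapping class group, we show that the space of maximal representations is $\Gamma$-equivariantly homeomorphic to the moduli space of traceless Cayley partners over Teichm\"uller space. It therefore has a $\Gamma$-invariant complex structure. This was known in real rank at most two, where it follows from the uniqueness of equivariant minimal surfaces. In higher rank that uniqueness fails. Our proof compares the Hopf differential with the derivative of a convex length function, far from the locus where either vanishes.
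\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$, with fundamental group $\pi$, and let $G$ be a connected simple linear Lie group of Hermitian type. The representations $\pi\to G$ with the largest possible Toledo invariant form a union $\cR$ of components of the character variety. For $G=\PSL(2,\R)$ this is the Teichm\"uller space $\cT$. For most other groups $\cR$ is singular and far from contractible, and much of what is known about it comes from Higgs bundles. On a Riemann surface $X\in\cT$ a maximal Higgs bundle is equivalent to a $K^2$-twisted Higgs pair for a smaller group, called its Cayley partner. Bradlow, Garc\'ia-Prada and Gothen \cite{BGG} established this for $\SO^*(2n)$ and deduced that $\cR$ is then connected. The general statement is due to Biquard, Garc\'ia-Prada and Rubio \cite{BGR}.

This description depends on $X$. It therefore does not see the action of the mapping class group $\Mod(S)$, and does not describe the quotients of $\cR$ which should play the part of the moduli space of curves. Labourie \cite{Lab} proposed a remedy. Let $X$ vary, and keep only the Higgs bundles whose Hopf differential vanishes, that is, those whose Cayley partner is traceless. They form a complex analytic space $\cN\to\cT$ on which $\Mod(S)$ acts holomorphically. Taking holonomy gives an equivariant surjection
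\[
\operatorname{hol}\colon\cN\longrightarrow\cR .
\]
It is injective exactly when each maximal representation has a single equivariant minimal surface. This holds in real rank two, by work of Alessandrini and Collier \cite{AC} and of Collier, Tholozan and Toulisse \cite{CTT}. In that case $\cR$ inherits an invariant complex structure \cite{AC}. Uniqueness in every rank was conjectured in \cite{AC}, with the same application in view. It is false from rank three on, by examples of Markovi\'c \cite{Mar} and of Markovi\'c, Sagman and Smillie \cite{MSS}; see \cite{SS} for Hitchin representations. The geometry of Higgs moduli spaces over $\cT$ has since been studied in \cite{CTW,Hit}, but those papers do not decide whether $\cN$ is a model for $\cR$ in higher rank. Our main result is that it is one, after passing to a level structure.

\begin{theorem}\label{thm:main}
Let $G$ be a connected simple linear Lie group of Hermitian type, of any rank, and let $\Gamma\subset\Mod(S)$ be a torsion-free subgroup of finite index. Then $\operatorname{hol}$ is $\Gamma$-equivariantly homotopic to a $\Gamma$-equivariant homeomorphism $\cN\to\cR$.
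\end{theorem}

\begin{corollary}\label{cor:main}
The space $\cR$ has a $\Gamma$-invariant complex analytic structure. The quotient $\cR/\Gamma$ maps holomorphically onto the finite cover $\cT/\Gamma$ of the moduli space of curves. This map is a topological fibre bundle, and its fibre over $X$ is the moduli space of traceless Cayley partners on $X$.
\end{corollary}

For example, $\Gamma$ may be the congruence subgroup of any level at least three. The theorem falls short of the rank two result in two ways. We do not obtain equivariance under elements of finite order (see Remark~\ref{rem:torsion}), and the homeomorphism depends on choices.

The paper is organized as follows. In Section~\ref{sec:prelim} we recall the moduli space $\cM\cong\cT\times\cR$ of all maximal Higgs bundles over $\cT$, and introduce two maps from it to vector bundles over $\cT$. The first is the Hopf differential $q$, whose zero set is $\cN$. The second is the derivative $Q$ of the hyperbolic length of the geodesic current attached to a representation. That length is convex, so the zero set of $Q$ is a copy of $\cR$. The Cayley correspondence shows that $q$ is a fibre bundle. In Section~\ref{sec:shear} we set up shearing coordinates on $\cR$, and in Section~\ref{sec:twist} we prove that $Q$ is strictly monotone under shearing. It follows that $Q$ is a fibre bundle as well. In both equations we may therefore replace zero by any other section.

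In Section~\ref{sec:large} we show that $q$ and $Q$ determine one another asymptotically along those sequences of representations which degenerate like Fuchsian ones. We also show that either bundle structure detects these sequences. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. There we use a section which is very large and which varies very quickly along a spine of $\cT/\Gamma$. Over the spine, a solution of one equation can then be turned into a solution of the other by keeping the representation and moving $X$ slightly. This identifies a core of $\cN$ with a part of $\cR$, and an engulfing argument does the rest. Section~\ref{sec:so} spells out the result for $\SO^*(2n)$. The required section is constructed in the Appendix.

Several ideas are borrowed. The coordinates of Section~\ref{sec:shear} adapt the abelianization of Gaiotto, Moore and Neitzke \cite{GMN} and the coordinates of \cite{Str,AGRW}, and the shears are cataclysms as in \cite{Thu,Dre}. The map $\cR\to\cT$ given by $Q=0$ is the projection of Hensel and Sapir \cite{HS}. The sum of squares in Section~\ref{sec:twist} is a relative of the convexity of length in shear coordinates \cite{BBFS}. The plan of Section~\ref{sec:proof} is suggested by Kirby's torus trick and by the classification of approximate fibrations in \cite{HTW}. Its last step is the stretching argument of Brown and Stallings \cite{Sta}.

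\section{Maximal representations and Higgs bundles}\label{sec:prelim}

\subsection{Preliminaries: groups of tube type}

Suppose that $G$ is not of tube type. Then each maximal representation preserves a unique maximal subdomain of tube type \cite{BIW}, and its Higgs bundle reduces to the stabilizer of that subdomain \cite{BGR}. The stabilizer is connected, and is locally the product of a simple group of tube type and a compact group. Replacing $G$ by it changes neither $\cR$ nor $\cN$. We thus assume that the symmetric space of $G$ is a tube domain
\[
D=J+i\Omega .
\]
Here $J$ is a simple Euclidean Jordan algebra of rank $r$, with unit $e$ and open cone $\Omega$ (see \cite{FK}). A compact factor of $G$ acts trivially on $D$, and only enlarges the group $M$ below.

Let $\Pq(z)$ be the quadratic representation, so that the derivative of $z\mapsto-z^{-1}$ is $\Pq(z)^{-1}$. We identify $J$ with the set of points of the Shilov boundary $\check S$ transverse to $\infty$. Let $U\subset G$ be the group of translations of $J$, and let $L$ be the subgroup fixing $0$ and $\infty$. The group $L$ acts linearly on $J$ and transitively on $\Omega$, and the stabilizer $M$ of $e$ is compact. The diagonal homomorphism $\SL(2,\R)\to G$ commutes with $M$. It provides the group $A\cong\R_{>0}$ of dilations, and an element $w$ acting by $z\mapsto-z^{-1}$. We have $L=L_0\times A$, where $L_0$ preserves the Jordan determinant. A triple in $\check S$ is \textbf{positive} if it lies in the $G$-orbit of $(\infty,0,e)$.

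Two points of $D$ lie in a common polydisc. Their hyperbolic distances in the factors form the vector $\vec d=(d_1\ge\dots\ge d_r)$. Every symmetric norm of $\vec d$ is a metric, and we normalize the Riemannian one by $d^2=\frac1r\sum d_j^2$. We write $\ell_\rho(\alpha)$ for the translation length of $\rho(\alpha)$ in the metric $\frac1r\sum d_j$.

\subsection{Boundary maps and lengths}\label{subs:lengths}

A maximal representation $\rho$ is reductive, has compact centralizer, and is Anosov with respect to $\check S$ \cite{BIW,BILW,GLW}. Its boundary map $\xi\colon\partial\pi\to\check S$ is H\"older and \textbf{monotone}, meaning that it sends positively ordered triples to positive triples. As a H\"older map, $\xi$ varies analytically in analytic families \cite{BCLS}. The Anosov property says the following. Let $|\cdot|_p$, for $p\in\tilde S$, be an equivariant family of metrics on $\check S$. If $p'$ is on the ray from $p$ to $y\in\partial\pi$, then
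\begin{equation}\label{eq:anosov}
|Z|_p\le Ce^{-\delta\, d(p,p')}|Z|_{p'}\qquad\text{for }Z\in T_{\xi(y)}\check S .
\end{equation}
Conversely, a representation which has a monotone equivariant map on one orbit in $\partial\pi$ is maximal, because the Maslov cocycle computes the Toledo invariant.

In an affine chart a monotone map has bounded variation, and $d\xi$ takes values in $\overline\Omega$. Tangent vectors $Z,Z'$ at transverse points $z,z'$ have the $G$-invariant pairing
\[
\{Z,Z'\}=\tfrac1r\tr\bigl(Z'\cdot\Pq(z'-z)^{-1}Z\bigr).
\]
The geodesic current of $\rho$ is
\begin{equation}\label{eq:current}
\mu_\rho=\partial_x\partial_y\,\tfrac1r\log|\det(\xi(y)-\xi(x))|=\{d\xi(x),d\xi(y)\}.
\end{equation}
It has full support, depends continuously on $\rho$, and satisfies $i(\mu_\rho,\alpha)=\ell_\rho(\alpha)$ (see \cite{Lab,MZ}).

For a current $\mu$ let $\ell_\mu(X)$ be its hyperbolic length on $X\in\cT$. We use the following facts from \cite{Bon1,Ker,Thu,Wolf2}.
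\begin{enumerate}
\item The function $\ell_\mu$ is smooth, and it depends continuously on $\mu$ together with all its derivatives. Locally in $X$, each derivative is bounded by a constant times $\ell_\mu$.
\item If $\mu\ne0$, then $\ell_\mu$ is strictly convex for the Weil--Petersson metric. If $\mu$ has full support, then $\ell_\mu$ is proper.
\item The map $\nu\mapsto d\ell_\nu$ is a homeomorphism from the space $\ML$ of measured laminations onto $T_X^*\cT$.
\end{enumerate}

\begin{definition}
We put $F(X,\rho)=\ell_{\mu_\rho}(X)$ and $Q(X,\rho)=d_XF\in T^*_X\cT$.
\end{definition}

By (1) and (2), the set $\{Q=0\}\subset\cT\times\cR$ is the graph of a continuous equivariant map $\cR\to\cT$.

\begin{lemma}\label{lem:growth}
The function $F(X,\cdot)$ is proper on $\cR$. If $p>0$ is a continuous semialgebraic function on $\cR$, then $|\log p|\le C(1+F(X,\cdot))$, locally uniformly in $X$.
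\end{lemma}

\begin{proof}
Finitely many traces in a faithful linear representation define a proper map on $\cR$, and the trace of $\rho(\alpha)$ is bounded in terms of $\ell_\rho(\alpha)$. Hence $p_0=\max_j\exp\ell_\rho(\alpha_j)$ is a proper semialgebraic function, for suitable $\alpha_1,\dots,\alpha_m$. The maximum of $p+p^{-1}$ on $\{p_0\le R\}$ is a semialgebraic function of $R$, and so has polynomial growth. Finally, $\ell_\rho(\alpha_j)=i(\mu_\rho,\alpha_j)\le CF$.
\end{proof}

\subsection{The moduli space over Teichm\"uller space}

Let $\cM\to\cT$ be the relative moduli space of maximal polystable $G$-Higgs bundles. It is a complex analytic space with a holomorphic action of $\Mod(S)$. Non-abelian Hodge theory identifies it equivariantly, as a topological space, with $\cT\times\cR$ \cite[Section~7]{AC}. We write $f\colon\tilde X\to D$ for the harmonic map of $(X,\rho)$, and $\cE(X,\rho)=\int_X|df|^2$ for its energy.

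We recall the \textbf{Cayley correspondence} \cite{BGR}. One component of a maximal Higgs field $\varphi$ is everywhere invertible. It reduces the structure group, up to a twist by $K^{1/2}$, to $M^{\mathbb C}$. The other component becomes a $K^2$-valued section $\psi$ of the associated bundle of Jordan algebras. The result is a $K^2$-twisted Higgs pair for $L$, and it is polystable if and only if the $G$-Higgs bundle is. We scale $\psi$ so that, wherever $[\varphi,\varphi^*]=0$, the components of $df$ in a polydisc are $\Re\sqrt{\psi^j}$. Here $\psi^1,\dots,\psi^r$ are the eigenvalues of $\psi$. Write
\[
\psi=q\,e+\psi_0,\qquad \tr\psi_0=0 .
\]
Then $q=q(X,\rho)$ is a constant multiple of the Hopf differential of $f$. It lies in the bundle $\cQ\to\cT$ of holomorphic quadratic differentials, and $\cN=\{q=0\}$. Polystability does not involve the central term $qe$, so that
\begin{equation}\label{eq:split}
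\cM\cong\cQ\times_{\cT}\cN .
\end{equation}
We measure the traceless part by its invariants, putting
\[
|\psi_0|=\Bigl(\sum_{j=2}^r\|\tr\psi_0^j\|_{L^2}^{\,2\,r!/j}\Bigr)^{1/(4\,r!)} .
\]
This function is homogeneous of degree $\frac12$ in $\psi_0$. Since the Hitchin map is proper, it is proper on the part of $\cN$ over any compact subset of $\cT$.

\begin{lemma}\label{lem:Nbundle}
The map $\cN\to\cT$ is a topological fibre bundle, with local trivializations which preserve the function $\max(|\psi_0|,\frac12)$.
\end{lemma}

\begin{proof}
By Serre duality, a non-zero obstruction space for a twisted pair would give a non-zero map from $K$, with zero Higgs field, to the adjoint twisted Higgs bundle. The latter is semistable of degree zero, so there are no obstructions. The relative Kuranishi space is thus smooth over $\cT$. On linearizing the action of the reductive automorphism group, we see that $\cN\to\cT$ is locally a projection $(\mathbb H^1/\!\!/\mathrm{Aut})\times\cT\to\cT$. Hence the orbit type strata form a Whitney stratification, and each of them submerses onto $\cT$.

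Scaling $\psi_0$ preserves the strata and the fibres, and is transverse to $\{|\psi_0|=\frac12\}$. Thom's first isotopy lemma now trivializes $\{|\psi_0|\le\frac12\}$, together with its boundary, locally over $\cT$. We extend the trivializations by scaling.
\end{proof}

\begin{lemma}\label{lem:lip}
For fixed $\rho$, the sections $q$ and $Q$ are smooth in $X$. Locally in $X$ and uniformly in $\rho$,
\[
|d\cE|+|q|+|\nabla q|\le C\cE,\qquad |Q|+|\nabla Q|\le CF .
\]
\end{lemma}

\begin{proof}
The second inequality is fact (1). Since the centralizer of $\rho$ is compact, the Jacobi operator of $f$ is invertible, and $f$ depends smoothly on the metric of $X$. Pair the linearized harmonic map equation with the variation $\dot f$. The curvature of $D$ is non-positive, so we get $\|\nabla\dot f\|^2\le C\|df\|\,\|\nabla\dot f\|$ in $L^2$. Thus the pull-back metric of $f$ and its variation have $L^1$-norm at most $C\cE$. This gives the first inequality.
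\end{proof}

\section{Shearing maximal representations}\label{sec:shear}

\subsection{Systems}

Fix an oriented simple closed geodesic $\gamma$ on $S$. Complete it to a maximal lamination $\lambda$ by $6g-6$ leaves which spiral onto $\gamma$, from both sides, in the direction of its orientation. We call the lifts of these leaves \textbf{edges}, and their endpoints \textbf{vertices}. The vertices form the orbit of the attracting point $v_0$ of $\gamma$. The edges at a vertex form two fans, which accumulate on a lift of $\gamma$.

The vertices, the edges and the complementary \textbf{triangles} form a connected $2$-complex. It is simply connected, since an embedded loop of edges bounds a triangulated ideal polygon. A \textbf{wedge} at $v$ is the ideal triangle spanned by two edges at $v$. We shall use the following property.
\begin{itemize}
\item[(W)] Every finite set of vertices belongs to an ideal polygon which is built from one edge by attaching wedges in succession, each along one of its two spanning edges.
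\end{itemize}
Indeed, a compact arc meets finitely many lifts of $\gamma$, and near each of them all leaves share a vertex. This joins any two edges by a chain of wedges. Moreover, three edges of which none separates the other two are separated by a triangle.

A \textbf{frame} at $p\in\check S$ is a coset $hU$ with $h\infty=p$. It determines the chart $h^{-1}$ up to translation. Frames at transverse points $p,p'$ have unique representatives with $h0=p'$ and $h'0=p$, and then $h^{-1}h'\in Lw$. Given a maximal $\rho$, choose a frame $\Phi_v$ at $\xi(v)$ for each vertex $v$. We write $\xi_v$ for $\xi$ in the corresponding chart. Each edge gives an element $m_{vv'}\in Lw$, and $\rho(\alpha)\Phi_v=\Phi_{\alpha v}k_{\alpha,v}$ defines $k_{\alpha,v}\in L$. These satisfy
\begin{equation}\label{eq:system}
k_{\alpha\beta,v}=k_{\alpha,\beta v}k_{\beta,v},\qquad m_{v'v}=m_{vv'}^{-1},\qquad m_{\alpha v,\alpha v'}=k_{\alpha,v}m_{vv'}k_{\alpha,v'}^{-1}.
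\end{equation}

\begin{definition}
A \textbf{system} is a family $(k,m)$ satisfying \eqref{eq:system}, with the following property. For each positively ordered triangle $(v,v',v'')$, some change of frames makes $m_{vv'}$, $m_{v'v''}$ and $m_{v''v}$ all equal to $w$. Systems are considered up to changes of frames.
\end{definition}

Since $\xi$ is monotone, $\rho$ defines a system. The condition on a triangle $\Delta$ says that $m_{vv'}m_{v'v''}m_{v''v}=kw^{-1}k^{-1}$ for some $k\in L$. The centralizer of $w$ in $L$ is $M$, so $P_\Delta=ke\in\Omega$ is well defined. We call it the \textbf{width} of $\Delta$ at $v$. For the system of $\rho$ it equals $\xi_v(v'')-\xi_v(v')$.

Using $L=L_0\times A$, we split a system into a system $c$ with values in $L_0$ and a scalar system $s$. Take every frame to be a chosen translate of $\Phi_{v_0}$. Then a system is determined by $k_{\gamma,v_0}$ and one element $m$ for each of the $6g-6$ orbits of edges, modulo a change of $\Phi_{v_0}$.

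It follows that the logarithms of the scalar systems form a vector space $\cH$ of dimension $6g-6$. For triangles $\Delta<\Delta'$ at a common vertex, with scalar widths $p_\Delta$ and $p_{\Delta'}$, put $s(\Delta,\Delta')=\log(p_{\Delta'}/p_\Delta)$. Extend this symmetrically and additively to all pairs of triangles. This identifies $\cH$ with the space of transverse cocycles for $\lambda$. Let $\ell(s)$ be the logarithm of the scalar part of $k_{\gamma,v_0}$.

Let $\cY$ be the space of the systems $c$. If we normalize one width at $v_0$ to be $e$, then $\cY$ becomes the quotient by $M$ of a closed semialgebraic subset of $L_0\times(L_0w)^{6g-6}$. Let $e^{|c|}$ be the largest operator norm on $J$ of these $6g-5$ elements of $L_0$ and their inverses. This is a proper semialgebraic function. By Hardt's triviality theorem, for large $R$,
\begin{equation}\label{eq:collar}
\{|c|\ge R\}\cong\{|c|=R\}\times[R,\infty).
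\end{equation}
Let $\ell_0(c)\le|c|$ be the logarithm of the spectral radius of the $L_0$-part of $k_{\gamma,v_0}^{-1}$.

\subsection{The coordinates}

\begin{proposition}\label{prop:coord}
The map $\rho\mapsto(c,s)$ is a homeomorphism from $\cR$ onto
\[
\{(c,s)\in\cY\times\cH\;|\;\ell(s)>\ell_0(c)\}.
\]
Its inverse $\rho(c,s)$ is analytic in $s$, and the functions $e^{s(\Delta,\Delta')}$ are semialgebraic on $\cR$.
\end{proposition}

\begin{proof}
The inequality says that $\xi(v_0)$ is an attracting fixed point of $\rho(\gamma)$, which is true for maximal $\rho$. That fixed point depends continuously and semialgebraically on $\rho$, and hence so does the system.

Conversely, take a system which satisfies the inequality. Let $x<y$ be neighbours of a vertex $v$. The widths of the triangles at $v$ between $x$ and $y$ have a convergent sum, since they form finitely many geometric progressions of ratio conjugate to $k_{\gamma,v_0}^{-1}$. We declare this sum to be $\xi_v(y)-\xi_v(x)$. This places the neighbours of $v$ in a copy of $J$, up to translation, and so attaches a $G$-torsor to $v$.

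Along an edge $vv'$ we put each vertex at the origin of the other's chart, and identify the two torsors by $m_{vv'}$. To find the holonomy around a triangle we may assume that its three elements $m$ equal $w$. The holonomy is then the image of $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)^3=1$. As the complex is simply connected, we obtain a single torsor with an action of $\pi$. This gives a representation $\rho$, and an equivariant map $\xi$ on the vertices.

We claim that
\begin{equation}\label{eq:mono}
\xi_v(y)-\xi_v(x)\in\Omega\quad\text{for all positively ordered vertices }(v,x,y).
\end{equation}
We use induction on a polygon as in (W). Suppose that \eqref{eq:mono} holds for one vertex $v$ and all $x,y$ in the polygon. Let $v'$ be a neighbour of $v$ in the polygon, placed at $0$. The change to the chart at $v'$ is $z\mapsto-kz^{-1}$ with $k\in L$. So the new differences are the images under $k$ of expressions
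\begin{equation}\label{eq:inversion}
z^{-1},\qquad z^{-1}+z'^{-1},\qquad z^{-1}-z'^{-1}=\int_0^1\Pq\bigl(z+u(z'-z)\bigr)^{-1}(z'-z)\,du .
\end{equation}
Here $z$, $z'$ and, in the last case, $z'-z$ are old differences. All three expressions lie in $\Omega$. Thus \eqref{eq:mono} holds in every chart of the polygon as soon as it holds in one. Now attach a wedge at $v$. In the chart at $v$, every new difference is a sum of widths, possibly added to an old difference. This proves the claim.

Hence $\rho$ is maximal, and its system is the given one. If the system came from a maximal representation, then the sums of widths are the true differences, by continuity of the boundary map. So the two constructions are mutually inverse. The series converge locally uniformly, which gives the continuity and the analyticity.
\end{proof}

For $G=\PSL(2,\R)$ these are the shear coordinates of Thurston and Bonahon \cite{Thu,Bon2}. They give a diffeomorphism $s\mapsto Y(s)$ from $\cH^+=\{\ell>0\}$ onto $\cT$, and we use it to identify $T_X\cT$ with $\cH$. The horocyclic foliation defines a homeomorphism
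\[
s\mapsto\nu(s),\qquad \cH^+\to\{\nu\in\ML\;|\;i(\nu,\gamma)>0\}.
\]
If $t_n\to\infty$ and $s_n/t_n\to s\in\cH^+$, then the lengths on $Y(s_n)$, divided by $t_n$, converge to $i(\nu(s),\cdot)$ \cite{Thu,Pap}.

\subsection{Degeneration to a tree}

Let $t_n\to\infty$. We take all limits along a non-principal ultrafilter. A limit which has the same value for every ultrafilter is an ordinary limit. Let $T_\nu$ be the real tree dual to $\nu\in\ML\setminus0$.

\begin{definition}
A sequence $\rho_n\in\cR$ \textbf{degenerates to $\nu$ at scale $t_n$} if the following holds for suitable base points $o_n$. The group $\pi$ acts on the asymptotic cone $\lim(D,d/t_n,o_n)$, and there is an equivariant map $j$ from $T_\nu$ to this cone such that
\[
\vec d(jp,jp')=d(p,p')\,(1,\dots,1)\qquad\text{for all }p,p'\in T_\nu .
\]
\end{definition}

Whenever $\pi$ acts on the cone, the rescaled translation vectors of $\rho_n$ converge to those of the limit action \cite{Par}. Currents are determined by their intersection numbers with closed curves. Therefore
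\begin{equation}\label{eq:curlimit}
\mu_{\rho_n}/t_n\to\nu\qquad\text{if $\rho_n$ degenerates to $\nu$ at scale $t_n$.}
\end{equation}
For $z_n\in\Omega$ and $p_n>0$, we write $z_n\asymp p_n$ if all eigenvalues of $z_n/p_n$ are $e^{o(t_n)}$. We then call $z_n$ \textbf{nearly scalar}.

\begin{lemma}\label{lem:sheartree}
If $|c_n|=o(t_n)$ and $s_n/t_n\to s\in\cH^+$, then $\rho(c_n,s_n)$ degenerates to $\nu(s)$ at scale $t_n$.
\end{lemma}

\begin{proof}
We compare with $Y_n=Y(s_n)$, and write $x_v\in\R$ for the position of a vertex $x$ in the chart of $Y_n$ at $v$. In normalized frames, every entry of $c_n$ has norm $e^{o(t_n)}$. Hence $P_\Delta\asymp p_\Delta$ for each triangle. The same relation holds for sums of widths: since $\ell(s_n)/t_n$ has a positive limit, each geometric progression is dominated by its first term. The relation $\asymp$ is preserved by sums, by the operations \eqref{eq:inversion}, and by the entries of $c_n$. The induction which proved \eqref{eq:mono} therefore gives
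\[
\xi_v(y)-\xi_v(x)\asymp y_v-x_v .
\]

In the asymptotic cone of $\tilde Y_n$, the lines joining vertices form an invariant subtree $T'$. Its minimal subtree is $T_{\nu(s)}$, since a minimal irreducible action is determined by its length function \cite{CM}. For each $v$, the lines ending at $v$ cover $T'$. Define
\[
j_v(x_v+iu)=\xi_v(x)+iu\,e\qquad(u>0).
\]
The points $\xi_v(x)+iue$ and $\xi_v(y)+iu'e$ lie in a polydisc which diagonalizes $\xi_v(y)-\xi_v(x)$. In each factor their distance differs by $o(t_n)$ from the distance between $x_v+iu$ and $y_v+iu'$. So $j_v$ passes to the cones, and has the required effect on distances.

The map $j_v$ sends a ray towards a vertex $x$ to a limit of rays towards $\xi(x)$. It is therefore determined by its value at one point. For adjacent $v,v'$, the maps $j_v$ and $j_{v'}$ agree on the line $vv'$, because the $L_0$-part of $m_{vv'}$ has norm $e^{o(t_n)}$. Hence all the $j_v$ coincide. The same bound for $k_{\alpha,v}$ gives $\alpha j_v=j_{\alpha v}\alpha$, so the common map is equivariant.
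\end{proof}

\section{Monotonicity of $Q$}\label{sec:twist}

\subsection{The product structure}

The aim of this section is the following counterpart of \eqref{eq:split}.

\begin{theorem}\label{thm:Q}
The map $(X,\rho)\mapsto(Q(X,\rho),c(\rho))$ is a homeomorphism $\cM\to T^*\cT\times\cY$.
\end{theorem}

It rests on an inequality, in which one vector of $\cH$ is used to deform both $X$ and $\rho$.

\begin{proposition}\label{prop:twist}
For every $X\in\cT$, every $\rho(c,s)\in\cR$ and every $a\in\cH\setminus0$,
\[
\frac{d}{du}\Big|_{u=0}Q\bigl(X,\rho(c,s+ua)\bigr)(a)<0 .
\]
\end{proposition}

We deduce the theorem first, and prove the proposition in Section~\ref{subs:twistproof}.

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
For fixed $c$ the domain of $s$ is a half-space. Integrating Proposition~\ref{prop:twist} along segments shows that the map is injective.

Suppose that it is not proper. Then there are $X_n\to X$ and $\rho_n=\rho(c_n,s_n)$ with $c_n$ and $Q(X_n,\rho_n)$ bounded, and with $t_n=F(X_n,\rho_n)\to\infty$. The currents $\mu_{\rho_n}/t_n$ have a limit $\mu\ne0$, and $d\ell_\mu=0$ at $X$. So $X$ is the unique minimum of $\ell_\mu$. This forces $i(\mu,\gamma)>0$, since otherwise twisting along $\gamma$ would preserve $\ell_\mu$. By Lemma~\ref{lem:growth}, $s_n/t_n$ has a limit $s$, and $\ell(s)=i(\mu,\gamma)>0$. By Lemma~\ref{lem:sheartree} and \eqref{eq:curlimit}, $\mu$ is the non-zero measured lamination $\nu(s)$. This contradicts fact (3) of Section~\ref{subs:lengths}.

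For fixed $X$ and $c$, the image of $s\mapsto Q$ is thus closed. It is also open, by invariance of domain. Hence the map of the theorem is a proper continuous bijection between locally compact Hausdorff spaces.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:twist}}\label{subs:twistproof}

We shall write the derivative as minus a sum of the squares $a(\Delta,\Delta')^2$ with positive coefficients.

Use $X$ to identify $\tilde S$ with the hyperbolic plane and $\partial\pi$ with a smooth circle. Leaves of the lift of $\lambda$ are taken with a co-orientation, and $I_l^-$, $I_l^+$ are the open arcs behind and in front of $l$. For $(x,y)\in I_l^-\times I_l^+$, let $\cos_l(x,y)$ be the cosine of the angle at which the geodesic $(x,y)$ crosses $l$. In a coordinate with $x=\infty$ and $I^+_l=(p,p')$,
\begin{equation}\label{eq:cos}
\cos_l(x,y)=\frac{2y-p-p'}{p'-p}.
\end{equation}
In particular, $\partial_y\cos_l$ increases strictly as $l$ moves from $x$ towards $y$.

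We recall how one integrates against $a$ \cite{Bon2}. A fixed ball meets finitely many lifts of $\gamma$. The triangles which meet it, apart from finitely many, form sequences of spikes converging to these lifts. The $n$-th spike has thickness $O(e^{-\delta n})$ in the ball. Group the leaves between the $n$-th spikes on the two sides of a lift into a \textbf{block}, and regard every other edge as a block by itself. A block $b$ lies between two triangles $b^-$ and $b^+$. Put $a(b)=a(b^-,b^+)$ and choose a leaf $l_b\in b$. For a H\"older function $\chi$ supported on the leaves which meet the ball,
\[
\int\chi\,da=\lim_{n\to\infty}\sum_b a(b)\,\chi(l_b).
\]
The limit exists because $|a(\Delta,\Delta')|$ grows at most linearly in the distance between the centres of $\Delta$ and $\Delta'$.

\medskip\noindent\emph{Step 1: the variation of the boundary map.}
Fix a triangle $\Delta$. Keep the entries of $c$ fixed, and scale the frames so that the widths of $\Delta$ do not depend on $u$. This normalizes the family $\rho(c,s+ua)$ so that $\xi$ is constant at the vertices of $\Delta$. Let $W_\Delta(y)\in T_{\xi(y)}\check S$ be the derivative of $\xi(y)$ in this normalization. The family $W_\Delta$ is equivariant.

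For a leaf $l$, let $H_l\in\mathfrak g$ be the generator of the dilations fixing the endpoints of $l$, with the sign for which it points into the positive cone along $\xi(I_l^+)$. If a ray enters a triangle $\Delta'$ through $l^-$ and leaves it through $l^+$, put $N_{\Delta'}=H_{l^-}-H_{l^+}$. In the chart at the common vertex of $l^-$ and $l^+$, this is translation by the width $P_{\Delta'}\in\Omega$. Differentiating the sums of widths gives
\[
W_\Delta=W_{\Delta''}+a(\Delta,\Delta'')H_{l}+\sum_{\Delta'\text{ between }\Delta\text{ and }\Delta''}a(\Delta,\Delta')N_{\Delta'}
\]
whenever $\Delta$ and $\Delta''$ share a vertex. Here $l$ is the side through which one enters $\Delta''$. By additivity the formula holds for all pairs.

Let $y$ not be an endpoint of a leaf, and follow the ray from a point $o\in\Delta$ to $y$. Suppose that it crosses $\Delta'$ at distance $d_1$ from $o$, and passes at distance $d_2$ from the centre of $\Delta'$. The H\"older continuity of $\xi$ and \eqref{eq:anosov} give
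\[
|N_{\Delta'}(y)|_o\le Ce^{-\delta(d_1+d_2)} .
\]
The number of crossed triangles with $d_1+d_2\le R$ grows polynomially in $R$. The ray changes fan infinitely often, and $d_2$ is bounded each time it does. Let $\Delta''$ tend to $y$ through such triangles. By equivariance and \eqref{eq:anosov}, the first two terms above tend to zero at $y$. Hence
\[
W_\Delta(y)=\sum_{\Delta'}a(\Delta,\Delta')N_{\Delta'}(y),
\]
where $\Delta'$ runs over the triangles between $\Delta$ and $y$. With the same range of summation, define
\begin{equation}\label{eq:R}
R_\Delta(y)=\frac12\sum_{\Delta'}a(\Delta,\Delta')^2N_{\Delta'}(y).
\end{equation}
This vector lies in the closed positive cone. It is $O(n^2)$, uniformly in $y$, when $\Delta$ is an $n$-th spike.

For a block $b$, put $W_b=\frac12(W_{b^-}+W_{b^+})$. If $b$ is a single edge, then $a(b)=a(b^-,\Delta')-a(b^+,\Delta')$ for every $\Delta'$ in front of $b$. Therefore
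\begin{equation}\label{eq:telescope}
a(b)W_b(y)=R_{b^-}(y)-R_{b^+}(y),\qquad a(b)W_b(x)=R_{b^+}(x)-R_{b^-}(x)
\end{equation}
for $y$ in front of $b$ and $x$ behind it. For the remaining blocks, the triangles inside $b$ contribute an error $O(n^2e^{-\delta n})$ to \eqref{eq:telescope}.

\medskip\noindent\emph{Step 2: a formula for $Q$.}
Choose $\eta\in C_c^\infty(\tilde X)$ whose $\pi$-translates add up to $1$. Let $z_l(x,y)$ be the point where the geodesic $(x,y)$ meets the horocycle centred at $x$ and tangent to $l$. Put
\[
\chi_l(x,y)=\eta(z_l(x,y))\cos_l(x,y)\quad\text{on }I_l^-\times I_l^+ .
\]
The point $z_l$ is within distance $1$ of the point of tangency. So $\chi_l$ vanishes unless $l$ meets a fixed ball and $x$ stays a definite distance away from $I_l^+$. It is smooth up to the boundary of $I_l^+$, and depends smoothly on $l$. We claim that
\begin{equation}\label{eq:Qformula}
2\,Q(X,\rho)(a)=\int\Bigl(\int_{I_l^-\times I_l^+}\chi_l\,d\mu_\rho\Bigr)\,da(l).
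\end{equation}

This is the cosine formula, averaged over $\mu_\rho$. To check it, represent $a\in T_X\cT$ by a smooth map $Z$ from $\tilde X$ to the Killing fields, equivariant for the corresponding affine action. Let $Z^\top$ be its component along the geodesic flow. Then $2Q(a)$ is obtained by integrating $\eta\,dZ^\top$ along geodesics and then against $\mu_\rho$. This holds for closed geodesics, and so for all currents.

The same class is represented by the Killing fields which move the individual triangles. Along a geodesic, switch from one triangle to the next at the points $z_l$. This gives a step function whose jump at $z_l$ is $a(l)\cos_l$. Its difference $\beta$ from $Z^\top$ is $\pi$-invariant. It is also locally integrable, since an $n$-th spike contributes $O(n)$ on a set of measure $O(e^{-\delta n})$. The translates of $d\eta$ add up to zero, so the integral of $\beta\,d\eta$ vanishes. Integration by parts along geodesics now gives \eqref{eq:Qformula}.

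\medskip\noindent\emph{Step 3: differentiation.}
Insert \eqref{eq:current} in \eqref{eq:Qformula}. After integration by parts in $x$ and $y$, the inner integral involves only values of $\xi$. It is therefore analytic in $u$ as a H\"older function of $l$, and we may differentiate under $\int da$. For the block $b$ we use the variation $W_b$. We find that the derivative of $-2Q(a)$ is
\begin{equation}\label{eq:deriv}
\lim_{n\to\infty}\sum_b a(b)\Bigl(\iint\partial_y\chi_{l_b}\,\{d\xi(x),W_b(y)\}\,dy+\iint\partial_x\chi_{l_b}\,\{W_b(x),d\xi(y)\}\,dx\Bigr).
\end{equation}
There are no boundary terms in the limit. Indeed, at the endpoints of $l_b$ the field $W_b$ vanishes if $b$ is an edge, and is exponentially small otherwise.

\medskip\noindent\emph{Step 4: summation by parts.}
Substitute \eqref{eq:telescope} in the first half of \eqref{eq:deriv}, and collect the terms which belong to each triangle. We obtain
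\[
\sum_{(\Delta,l^-,l^+)}\ \iint_{I^-_{l^-}\times I^+_{l^+}}\bigl(\partial_y\chi_{l^+}-\partial_y\chi_{l^-}\bigr)\,\{d\xi(x),R_\Delta(y)\}\,dy .
\]
The sum runs over triangles with an entrance side $l^-$ and an exit side $l^+$. For an $n$-th spike, either the two sides are exponentially close, or one of the two arcs is exponentially short. So the corresponding term is $O(n^2e^{-\delta n})$, even with absolute values inside the integral. The same bound applies to the discarded blocks around the lifts of $\gamma$.

We may therefore add up each $\pi$-orbit of terms. The translates of $\eta$ add up to $1$, and the sum becomes
\[
\sum_{(\Delta,l^-,l^+)\bmod\pi}\ \iint\bigl(\partial_y\cos_{l^+}-\partial_y\cos_{l^-}\bigr)\,\{d\xi(x),R_\Delta(y)\}\,dy .
\]
By \eqref{eq:cos} and \eqref{eq:R}, the integrands are non-negative. Since $a\ne0$, some $a(\Delta,\Delta')$ is non-zero, and then $R_\Delta(y)$ lies in the open cone for $y$ in an arc. Since $d\xi$ is non-zero on every arc, the sum is positive. The second half of \eqref{eq:deriv} leads in the same way to the same sum, with $x$ and $y$ exchanged. \qed

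\section{The case of large Hopf differential}\label{sec:large}

In this section we show that degeneration to a tree can be read off from either of the two product structures on $\cM$. Let $q_\nu$ be the holomorphic quadratic differential on $X$ whose foliation $|\Re\sqrt{q_\nu}|$ represents $\nu$ \cite{HM}. Its area is $\|q_\nu\|=\int_X|q_\nu|$.

\begin{proposition}\label{prop:equiv}
Let $X_n\to X$, $t_n\to\infty$ and $\rho_n\in\cR$, and let $\nu\in\ML$ satisfy $i(\nu,\gamma)>0$. The following are equivalent:
\begin{itemize}
\item[(a)] $q(X_n,\rho_n)/t_n^2\to q_\nu$ and $|\psi_0(X_n,\rho_n)|=o(t_n)$;
\item[(b)] $\rho_n$ degenerates to $\nu$ at scale $t_n$;
\item[(c)] $Q(X_n,\rho_n)/t_n\to d\ell_\nu$ and $|c(\rho_n)|=o(t_n)$.
\end{itemize}
When they hold, $\cE(X_n,\rho_n)/t_n^2\to\|q_\nu\|$ and $F(X_n,\rho_n)/t_n\to\ell_\nu(X)$.
\end{proposition}

Condition (b) involves neither $X_n$ nor $\gamma$, and this will be essential later. The proof needs a standard estimate, in a form which allows multiple eigenvalues.

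\begin{lemma}\label{lem:bochner}
Suppose that the characteristic polynomials of $\psi_n/t_n^2$ converge, and let $\psi^1,\dots,\psi^r$ be the roots of the limit. Then $|df_n|\le Ct_n$, and the vector-valued length of $df_n/t_n$ converges in measure to $(|\Re\sqrt{\psi^j}|)_j$, up to order. In particular
\[
\cE/t_n^2\to\frac1r\int_X\sum_j|\psi^j| .
\]
Moreover, for every symmetric norm and every piecewise smooth path from $p$ to $p'$,
\begin{equation}\label{eq:upper}
\lim t_n^{-1}\bigl\|\vec d(f_np,f_np')\bigr\|\le\int_p^{p'}\bigl\|(\Re\sqrt{\psi^j})_j\bigr\| .
\end{equation}
\end{lemma}

\begin{proof}
By the Bochner formula, the Laplacian of $|\varphi|^2$ is at least $\delta|[\varphi,\varphi^*]|^2-C|\varphi|^2$. A normal nilpotent element is zero, so homogeneity gives $|\varphi|^4\le C(|[\varphi,\varphi^*]|^2+t_n^4)$. The maximum principle yields $|\varphi|\le Ct_n$, and integration yields $\|[\varphi,\varphi^*]\|_{L^2}=O(t_n)$.

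Thus $\varphi/t_n$ is bounded, and its commutator with its adjoint tends to zero in measure. A normal element is determined, up to the maximal compact subgroup, by its invariants. This gives the convergence. Inequality \eqref{eq:upper} follows by averaging over nearby paths and using the Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
We use flat coordinates $x+iy$ in which $q_\nu=(dx+i\,dy)^2$, so that $\nu=|dx|$. Let $\nu'=|dy|$. A \emph{transversal} is a closed curve transverse to $\nu$. Almost every horizontal trajectory returns arbitrarily close to its starting point with the same direction, and can then be closed up to a transversal. By the ergodic theorem, $\nu'$ is a limit of weighted sums of transversals.

\smallskip\noindent
(a)$\Rightarrow$(b). By Lemma~\ref{lem:bochner}, the maps $f_n$ have an equivariant Lipschitz limit with values in an asymptotic cone. By \eqref{eq:upper}, it factors through a map $j$ on $T_\nu$ with
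\begin{equation}\label{eq:sup}
d_1(jp,jp')\le d(p,p').
\end{equation}

In a flat chart, $|df_n|^2/t_n^2$ and $|\partial_xf_n|^2/t_n^2$ tend to $1$ in $L^1$. The Euclidean Laplacian of $|df_n|^2$, in isothermal coordinates for $X_n$ converging to the flat ones, is at least $2|\nabla df_n|^2$. Integrating against a cut-off function gives $\nabla df_n=o(t_n)$ in $L^2_{\rm loc}$. So the images of most horizontal segments have speed $(1+o(1))t_n$ and total curvature $o(1)$. Since $D$ is non-positively curved, their limits are unit speed geodesics. Hence the lift of a transversal $\alpha$ is mapped to a local geodesic, which is an axis. By \eqref{eq:sup}, its translation vector is $i(\nu,\alpha)(1,\dots,1)$.

Let $\mu=\lim\mu_{\rho_n}/t_n$. We have shown that $i(\mu,\cdot)\le i(\nu,\cdot)$, with equality on transversals. Then $i(\mu,\mu)\le i(\nu,\mu)\le i(\nu,\nu)=0$, so $\mu\in\ML$. Also $i(\mu,\nu')=\|q_\nu\|$. Extremal length satisfies
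\[
\Ext(\mu)=\sup_\alpha\frac{i(\mu,\alpha)^2}{\Ext(\alpha)}\le\Ext(\nu)=\|q_\nu\| .
\]
Thus equality holds in $i(\mu,\nu')^2\le\Ext(\mu)\Ext(\nu')$. By \cite{GM}, $\mu$ is a multiple of the foliation conjugate to $\nu'$, and so $\mu=\nu$.

Now $\lim\ell_{\rho_n}(\alpha)/t_n=i(\nu,\alpha)$ for every $\alpha$. Together with \eqref{eq:sup}, this shows that $j$ has the required property on each axis in $T_\nu$. In a minimal irreducible action, every segment lies on an axis \cite{Pau}. This proves (b).

\smallskip\noindent
(b)$\Rightarrow$(a). Triangulate the flat surface $(X,q_\nu)$ by Euclidean triangles. Map the vertices equivariantly to points of $D$ which represent their images under $j$. Map each triangle affinely to the Euclidean comparison triangle of the three image points, and from there to $D$ by Reshetnyak's $1$-Lipschitz map. After rescaling, the side lengths of the comparison triangle converge to the increments of $x$ along the sides. The energy of this map is thus at most $(\|q_\nu\|+o(1))t_n^2$, and so is $\cE(X_n,\rho_n)$. Hence Lemma~\ref{lem:bochner} applies. Put $a_j=\sqrt{\psi^j/q_\nu}$, with $\Re a_j\ge0$. Then
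\[
\frac1r\int_X\sum|a_j|^2\,|q_\nu|\le\|q_\nu\| .
\]
Next apply \eqref{eq:upper} to the transversals which close up long horizontal trajectories. By (b) and the ergodic theorem,
\[
\frac1r\int_X\sum\Re a_j\,|q_\nu|\ge\|q_\nu\| .
\]
Together these give $\int\sum|a_j-1|^2|q_\nu|\le0$. So all the $\psi^j$ equal $q_\nu$. This is (a), and it also gives the limit of the energy.

\smallskip\noindent
(b)$\Rightarrow$(c). The limits of $Q$ and $F$ follow from \eqref{eq:curlimit}. Since $i(\nu,\gamma)>0$, each vertex $v$ determines the attracting end of an axis in $T_\nu$. Distinct vertices give distinct ends, because arc stabilizers are cyclic.

In the chart at $v$, the Busemann function of $\xi(v)$ is $-\frac1r\log\det\Im z$. The generator of the stabilizer of $v$ lowers it by $\ell_{\rho_n}(\gamma)$. In the limit it therefore decreases at unit speed along the image of the axis. By convexity of horoballs, that image is a limit of rays towards $\xi(v)$. In a CAT(0) space there is only one ray from a given point asymptotic to a given ray. So the same is true of the image of every ray in $T_\nu$ towards $v$.

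Conjugate so that $ie$ represents a point of $j(T_\nu)$, and take all frames in the stabilizer of $ie$. In the chart at $v$, the map $\Im\colon D\to\Omega$ is $1$-Lipschitz, and it changes by scalars along rays towards $\infty$. Any two rays in $T_\nu$ towards $v$ merge. Hence every point of $j(T_\nu)$ has nearly scalar imaginary part in every chart.

In particular $k_{\alpha,v}e$ is nearly scalar, since it is the imaginary part of $\rho_n(\alpha)(ie)$ in the chart at $\alpha v$. Now take an edge $vv'$, with change of chart $z\mapsto-kz^{-1}$, and a point $z$ on the image of the line $vv'$. After a nearly scalar change of frame, $z=z_0+ie$. The rays from $z$ to $\infty$ and to $0$ lie in a polydisc which diagonalizes $z_0$. In the limit they diverge at full speed in every factor, so $\|z_0\|\le e^{o(t_n)}$. Thus $\Im(-z^{-1})=(e+z_0^2)^{-1}$ is nearly scalar. Its image under $k$ is nearly scalar as well, and hence so is $ke$.

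An element $k\in L$ with $ke$ nearly scalar has $L_0$-part of norm $e^{o(t_n)}$. So every entry of $c(\rho_n)$ has norm $e^{o(t_n)}$, and $|c(\rho_n)|=o(t_n)$.

\smallskip\noindent
(c)$\Rightarrow$(b). Write $\nu=\nu(s)$ and $\rho_n=\rho(c_n,s_n)$. On a small closed ball about $s$ in $\cH^+$, consider the maps
\[
s'\mapsto Q\bigl(X_n,\rho(c_n,t_ns')\bigr)/t_n .
\]
By Lemma~\ref{lem:sheartree} they converge uniformly to the injective map $s'\mapsto d\ell_{\nu(s')}$. By degree theory their images eventually contain $Q(X_n,\rho_n)/t_n$. By the injectivity in Theorem~\ref{thm:Q}, the point $s_n/t_n$ then lies in the ball. So $s_n/t_n\to s$, and Lemma~\ref{lem:sheartree} gives (b).
\end{proof}

\section{The equivariant homeomorphism}\label{sec:proof}

Let $\Gamma$ be as in Theorem~\ref{thm:main}. It acts freely on $\cT$. The quotient $B=\cT/\Gamma$ is a non-compact quasi-projective manifold, and hence the interior of a compact manifold with non-empty boundary. We fix a Riemannian metric on $B$. In this section all sections, subsets and maps are $\Gamma$-equivariant, and ``compact'' means compact modulo $\Gamma$.

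The manifold $B$ is an open regular neighbourhood of a finite smooth subcomplex $\Sigma$ of positive codimension. So there is a proper function $\tau\colon B\to[0,\infty)$ with zero set $\Sigma$ which is a trivial fibration over $(0,\infty)$. Near $\Sigma$ we may take it to be $1$-Lipschitz and comparable to the distance from $\Sigma$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:steep}
There are a compact set $\cK\subset T^*B\setminus0$ and a constant $0<b\le1$ with the following property. For every large integer $\Lambda$ there is a smooth section $\kappa$ of $T^*B$ which, on $\{\tau\le b/\Lambda\}$, takes values in $\cK$ and satisfies
\[
|\nabla_Z\kappa|\ge b\Lambda|Z|\quad\text{for all tangent vectors }Z,\qquad|\nabla\nabla\kappa|\le\Lambda^2/b .
\]
\end{lemma}

\subsection{Two models and a partial identification}

We choose our constants in a definite order. First put $\varepsilon=b^2/100$ and $\delta=b\varepsilon/8$.

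Next let $h\colon\cQ\to T^*\cT$ be the fibrewise homeomorphism $q_\nu\mapsto d\ell_\nu$. We need a smooth substitute for it. By Wolf's theorem \cite{Wolf1}, for each $q\in\cQ_X$ there is a unique Fuchsian representation $Y(X,q)$ with that Hopf differential, and it depends smoothly on $(X,q)$. Put
\[
h_R(q)=R^{-1}Q\bigl(X,Y(X,R^2q)\bigr).
\]
This map is smooth, since the intersection number of two Liouville currents is analytic \cite{BCLS}. By Theorem~\ref{thm:Q} for $\PSL(2,\R)$, it is a fibrewise homeomorphism. By Proposition~\ref{prop:equiv}, $h_R\to h$ locally uniformly away from the zero section as $R\to\infty$. By degree theory the inverses converge as well. We fix $\tilde h=h_R$ such that
\[
|\tilde h-h|<\delta\qquad\text{on }\cK'=h^{-1}(\cK)\cup\tilde h^{-1}(\cK).
\]
Choose $C_1$ larger than $\|q_\nu\|$ and $\ell_\nu(X)$ for all $q_\nu\in\cK'$.

For a positive integer $t$, put
\[
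\sigma_0(X,\rho)=\tilde h\bigl(q(X,\rho)/t^2\bigr),\qquad\sigma_1(X,\rho)=Q(X,\rho)/t .
\]
Suppose that $\tau(X)\le1$, $\cE(X,\rho)<C_1t^2$ and $F(X,\rho)<C_1t$. By Lemma~\ref{lem:lip}, the sections $\sigma_i(\cdot,\rho)$ then have $C^1$-norm at most $C_2$ on a ball of fixed radius about $X$. The constant $C_2$ does not depend on $t$ or $\rho$.

Finally we take $\Lambda$ large compared with $C_2$, take $\kappa$ from Lemma~\ref{lem:steep}, and put $\theta=10\Lambda\tau/b$. The estimates for $\kappa$ hold on $\{\theta\le10\}$, and there $\theta$ varies by less than $1$ on a ball of radius $\varepsilon/\Lambda$. The inverse function theorem gives:
\begin{itemize}
\item[$(*)$] Let $\theta(X)<8$, and let $\sigma$ be a section of $C^1$-norm at most $C_2$ on the ball of radius $\varepsilon/\Lambda$ about $X$. If $|\sigma(X)-\kappa(X)|<\delta$, then $\sigma=\kappa$ at exactly one point of the ball. That point is within $\varepsilon/4\Lambda$ of $X$.
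\end{itemize}
Indeed, on the ball $\kappa-\sigma$ differs from an affine map which expands by $b\Lambda$ by a map with Lipschitz constant less than $b\Lambda/2$.

From now on only $t$ varies. Define
\[
\cZ_i=\{(X,\rho)\in\cM\;|\;\sigma_i(X,\rho)=\kappa(X)\}\qquad(i=0,1).
\]
By \eqref{eq:split}, translation of $q$ gives a homeomorphism $\cN\to\cZ_0$ which preserves $X$ and $\psi_0$. By Theorem~\ref{thm:Q}, the map $Q\colon\cM/\Gamma\to T^*B$ is a fibre bundle. Its pull-backs by the homotopic sections $t\kappa$ and $0$ are isomorphic. Hence $\cZ_1/\Gamma$ is a bundle over $B$, and there is a homeomorphism
\[
\cZ_1\cong\{Q=0\}\cong\cR
\]
homotopic to the projection $(X,\rho)\mapsto\rho$. It remains to compare $\cZ_0$ with $\cZ_1$.

Let $O_i\subset\cZ_i$ be the open set on which
\[
\theta<8,\qquad\cE<C_1t^2,\qquad F<C_1t,\qquad|\sigma_0-\sigma_1|<\delta .
\]
For $(X,\rho)\in O_0$, statement $(*)$ provides a unique nearby $X'$ with $(X',\rho)\in\cZ_1$. This defines a continuous map $O_0\to\cZ_1$. In the same way we get a continuous map $O_1\to\cZ_0$. By uniqueness, the two are mutually inverse wherever they can be composed. They therefore restrict to a homeomorphism $\phi$ from an open subset of $\cZ_0$ to an open subset of $\cZ_1$. The map $\phi$ preserves $\rho$, and changes $\theta$ by less than $1$.

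\begin{definition}
A family of subsets $A_t\subset\cZ_i\cap\{\theta\le7\}$ is \textbf{thin} if the following holds. Whenever $t_n\to\infty$ and $(X_n,\rho_n)\in A_{t_n}$ with $X_n$ bounded in $\cT$, the sequence $\rho_n$ degenerates to a non-zero lamination at scale $t_n$, along every ultrafilter.
\end{definition}

A finite union of thin families is thin.

\begin{lemma}\label{lem:thin}
\leavevmode
\begin{enumerate}
\item A family in $\cZ_0\cap\{\theta\le7\}$ is thin if and only if $\sup|\psi_0|=o(t)$ on it.
\item Let $V\subset\{\theta\le7\}$ be a small closed ball in $\cT$. Suppose that $\gamma$ crosses the lamination $\nu$ defined by $d\ell_\nu=\kappa(X)$, for every $X\in V$. Then a family in $\cZ_1$ lying over $\Gamma V$ is thin if and only if $\sup|c|=o(t)$ on its part over $V$.
\item A thin family over $\{\theta\le6\}$ lies in the domain of $\phi$, respectively of $\phi^{-1}$, for large $t$. Its image is thin.
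\end{enumerate}
\end{lemma}

\begin{proof}
On $\cZ_0$ we have $q/t^2=\tilde h^{-1}\kappa$, and on $\cZ_1$ we have $Q/t=\kappa$. Both stay in compact sets away from zero. So (1) and (2) follow from Proposition~\ref{prop:equiv}.

Along a sequence in a thin family, the limit $\nu$ has $q_\nu\in\cK'$. Moreover
\[
\cE/t^2\to\|q_\nu\|,\qquad F/t\to\ell_\nu(X),\qquad\sigma_0-\sigma_1\to\tilde h(q_\nu)-h(q_\nu).
\]
Thus the family lies in $O_i$ for large $t$. Its image in $\cZ_{1-i}$ consists of the same representations, so it is thin, and it lies in $O_{1-i}$ for large $t$. This proves (3).
\end{proof}

\subsection{Engulfing}

Let $N=\{\theta\le1,\ |\psi_0|\le1\}\subset\cZ_0$. This family is thin. So for large $t$ the set $\phi(N)$ is defined, lies over $\{\theta<2\}$, and is thin.

\begin{lemma}\label{lem:engulf}
There is a thin family $N'\subset\cZ_1\cap\{\theta<4\}$ with the following property. For large $t$, every compact subset of $\cZ_1$ can be moved into $N'$ by a homeomorphism of $\cZ_1$ which fixes $\phi(N)$ pointwise.
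\end{lemma}

\begin{proof}
Cover $\{\theta\le3\}\subset B$ by closed balls $V_1',\dots,V_m'$, each in the interior of a closed ball $V_i\subset\{\theta<4\}$. We take the $V_i$ so small that they lift to $\cT$ and admit curves $\gamma_i$ as in Lemma~\ref{lem:thin}(2). Let $c_i\in\cY_i$ be the coordinate attached to $\gamma_i$. By Theorem~\ref{thm:Q}, the part of $\cZ_1$ over $V_i$ is $V_i\times\cY_i$.

Put $N_0=\phi(N)$, and suppose that a thin family $N_{i-1}$ has been defined. By Lemma~\ref{lem:thin}(2), there is $R_i=o(t)$ such that $|c_i|\le R_i$ on the part of $N_{i-1}$ over $V_i$. We take $R_i$ large enough for \eqref{eq:collar}, and put
\[
N_i=N_{i-1}\cup\Gamma\bigl(V_i'\times\{|c_i|\le R_i+1\}\bigr).
\]
By the same lemma this family is thin. Let $N'=N_m$.

Now take a compact subset of $\cZ_1$. Over the collar $\{\theta\ge2\}$, the bundle $\cZ_1/\Gamma\to B$ is pulled back from $\{\theta=2\}$. So a homeomorphism which is the identity over $\{\theta\le2\}$ moves the set over $\{\theta\le3\}$.

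Then, for $i=1,\dots,m$ in turn, we shrink the collar coordinate $|c_i|-R_i$ of \eqref{eq:collar}. We divide it by a function of $X$ which is $1$ near $\partial V_i$ and very large on $V_i'$. This homeomorphism preserves $X$, fixes $N_{i-1}$ pointwise, and moves the part of our set over $V_i'$ into $N_i$. After $m$ steps the whole set lies in $N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:thin}, the family $\phi^{-1}(N')$ is thin. It is therefore contained in $\{\theta<5,\ |\psi_0|<R\}$ for some $R=o(t)$ with $R>1$. The family $\{\theta\le6,\ |\psi_0|\le2R\}$ is also thin. We now fix $t$ so large that it lies in the domain of $\phi$, and that Lemma~\ref{lem:engulf} applies.

Choose increasing homeomorphisms $u_1,u_2$ of $[0,\infty)$ which send $(1,5,6)$ and $(1,R,2R)$ respectively to $(1,2,3)$. Put
\[
u=\max\bigl(u_1(\theta),u_2(|\psi_0|)\bigr).
\]
This is a proper function on $\cZ_0/\Gamma\cong\cN/\Gamma$, and $N=\{u\le1\}$. By Lemma~\ref{lem:Nbundle} we can move along the collar of $B$ without changing $\max(|\psi_0|,\frac12)$. By scaling we can change $|\psi_0|$ without changing $\theta$. Combining these two motions shows that $u$ is a trivial fibration over $(u_0,\infty)$ for some $u_0<1$.

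We thus have an open embedding $\phi\colon\{u<3\}\to\cZ_1$ with the following property for $(a,a')=(1,2)$.
\begin{itemize}
\item[(E)] Every compact subset of $\cZ_1$ can be moved into $\phi\{u<a'\}$ by a homeomorphism which fixes $\phi\{u\le a\}$ pointwise.
\end{itemize}
Conjugating by a homeomorphism with compact support in the collar $\phi\{u_0<u<3\}$, we get (E) for all $1\le a<a'<3$. Property (E) is also preserved when $\phi$ is composed with a homeomorphism of $\cZ_1$.

Let $1=a_1<a_2<\cdots$ tend to $3$, and let $A_1\subset A_2\subset\cdots$ be compact sets which exhaust $\cZ_1$. Starting from $\phi_1=\phi$, property (E) produces open embeddings $\phi_{n+1}$ such that
\[
\phi_{n+1}=\phi_n\ \text{ on }\{u\le a_n\},\qquad A_n\subset\phi_{n+1}\{u<a_{n+1}\}.
\]
Their limit is a homeomorphism from $\{u<3\}$ onto $\cZ_1$. Since $\{u<3\}$ is homeomorphic to $\cZ_0$ relative to $N$, we obtain equivariant homeomorphisms
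\[
\cN\cong\cZ_0\cong\cZ_1\cong\cR .
\]
The middle one agrees with $\phi$ on the deformation retract $N$, and $\phi$ preserves $\rho$. The first is homotopic in $\cM$ to the inclusion of $\cN$, and the last is homotopic to the projection. So the composite is equivariantly homotopic to $\operatorname{hol}$.
\end{proof}

Corollary~\ref{cor:main} follows by transporting the complex structure of $\cN$ and using Lemma~\ref{lem:Nbundle}.

\begin{remark}\label{rem:torsion}
The argument uses the freeness of the action of $\Gamma$ in an essential way. At an isolated fixed point of a finite subgroup, every invariant section $\kappa$ vanishes. Also, the homeomorphisms in Lemma~\ref{lem:engulf} depend on a maximal lamination, and a finite group need not preserve one. We do not know whether Theorem~\ref{thm:main} holds for $\Gamma=\Mod(S)$.
\end{remark}

\section{Representations of $\pi_1(S)$ in $\SO^*(2n)$}\label{sec:so}

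An $\SO^*(2n)$-Higgs bundle is a triple $(V,\beta,\gamma)$, where $V$ has rank $n$ and the maps $\beta\colon V^*\to V\otimes K$ and $\gamma\colon V\to V^*\otimes K$ are skew-symmetric. It is maximal when $\deg V=\lfloor n/2\rfloor(2g-2)$. The space $\cN$ is defined by $\tr(\beta\gamma)=0$.

For $n=2m$, the algebra $J$ consists of the quaternionic Hermitian matrices of size $m$, and $L=\U^*(2m)$. By the Cayley correspondence of \cite{BGG}, the fibre of $\cN$ over $X$ is the moduli space $\cM_{K^2}(X,\SU^*(2m))$ of $K^2$-twisted $\SU^*(2m)$-Higgs pairs. For $n=2m+1$, the rigidity theorem of \cite{BGG} splits off a line bundle of degree zero. We therefore have the following.

\begin{theorem}
Let $n\ge3$ and $m=\lfloor n/2\rfloor$, and let $\Gamma\subset\Mod(S)$ be torsion-free of finite index. Then $\cR(\SO^*(2n))/\Gamma$ is homeomorphic to a connected complex analytic space which fibres holomorphically over $\cT/\Gamma$. The fibre over $X$ is
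\[
\cM_{K^2}(X,\SU^*(2m))\ \text{ if $n$ is even},\qquad\cM_{K^2}(X,\SU^*(2m))\times\Jac(X)\ \text{ if $n$ is odd}.
\]
\end{theorem}

\begin{proof}
This is Corollary~\ref{cor:main}, together with the connectedness of $\cR$ proved in \cite{BGG}.
\end{proof}

\begin{remark}[Low rank cases]
For $n=3$ the real rank is one and $\psi_0=0$. For $n=4$ and $n=5$ the real rank is two. In these cases $\operatorname{hol}$ is itself a homeomorphism \cite{Wolf1,AC,CTT}. The theorem is new from $n=6$ on. Likewise, Theorem~\ref{thm:main} is new for $\Sp(2n,\R)$ with $n\ge3$, for $\SU(p,q)$ with $p,q\ge3$, and for $E_{7(-25)}$.
\end{remark}

\appendix

\section{Steep sections}

We prove Lemma~\ref{lem:steep}. For a single $\Lambda$ it follows from immersion theory. The point is that $\cK$ and $b$ can be chosen independently of $\Lambda$.

We use the Smale--Hirsch theorem in the following form (see \cite{EM}). Let $\sigma\subset\R^d$ be a smooth simplex of dimension less than $d$. Consider a formal immersion of a neighbourhood of $\sigma$ in a $d$-manifold, which is a true immersion near $\partial\sigma$. Then it is homotopic through formal immersions, relative to a neighbourhood of $\partial\sigma$, to one which is a true immersion near $\sigma$.

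\begin{proof}[Proof of Lemma~\ref{lem:steep}]
Put $d=6g-6$ and $E=T^*B$. Multiply distances in $B$ by $\Lambda$, but keep the metric and the connection of $E$. Subdivide each simplex of $\Sigma$ by the standard edgewise subdivision of order $\Lambda$. The new simplices have size comparable to $1$, and their stars range over a smoothly precompact family.

A \textbf{formal solution} is a pair $(\kappa,I)$, where $\kappa$ is a nowhere zero section of $E$ and $I\colon TB\to E$ is an isomorphism. We call a family of formal solutions, indexed by $\Lambda$, \textbf{uniform} if $|\kappa|^{-1}$, $|I^{-1}|$ and the $C^k$-norms of $\kappa$ and $I$ are bounded near $\Sigma$ independently of $\Lambda$, for each $k$. Since $B$ is connected and open, $E$ has a nowhere zero section. Together with the isometry $TB\to E$, it gives a uniform family.

We show by induction on $j$ that there is a uniform family with $I=\nabla\kappa$ on a neighbourhood of fixed width of the $j$-skeleton. Assume this for $j-1$. For each $j$-simplex, consider the part which is not well inside the neighbourhood already treated. These parts have pairwise disjoint neighbourhoods of fixed width, and all modifications will be made in them.

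Any sequence of $j$-simplices with $\Lambda\to\infty$, together with their formal solutions, has a smoothly convergent subsequence. The limit is a formal immersion $(\kappa,I)$ of a neighbourhood of a simplex $\sigma\subset\R^d$ in $\R^d\setminus0$. It is a true immersion on a fixed neighbourhood of $\partial\sigma$. Since $j<d$, the Smale--Hirsch theorem applies. Cutting off the homotopy, we get a modification $(\kappa',I')$ with the permitted support, which is a true immersion near $\sigma$.

The same correction works for all data $(\kappa_1,I_1)$ close to the limit. Indeed, put
\[
\kappa_2=\kappa_1+\kappa'-\kappa,\qquad I_2=I_1+I'-I .
\]
Then $\nabla\kappa_2-I_2$ is small on a fixed neighbourhood of the simplex, and vanishes near its boundary. We add it to $I_2$ after multiplying by a fixed cut-off function. By compactness, finitely many corrections serve for all simplices and all large $\Lambda$. The corrected family is therefore uniform, and the induction is complete.

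In the end $\nabla\kappa=I$ on a neighbourhood of $\Sigma$ of fixed width, with uniform bounds. Returning to the original metric of $B$ gives the lemma.
\end{proof}

\end{document}
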